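# The sharp logarithmic boundary gradient estimate for harmonic maps from RCD spaces to CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhu proved that a harmonic map from a domain in an RCD(K,N) space to a CAT(0) space, with Lipschitz boundary data, has gradient $O(\log(1/\delta))$ at distance $\delta$ from the boundary. They assumed an exterior ball condition and a perimeter growth condition. We remove the perimeter condition, replace exterior balls by a weaker condition on the heat-kernel density of the domain, and find the best coefficient of the logarithm. We also show that the threshold in the density condition is sharp.

## 1. Introduction

Let $(X,d,\mathfrak m)$ be an RCD$(K,N)$ space with full support and heat semigroup $P_t$. We take $2\le N<\infty$; spaces with $N<2$ are covered by taking $N=2$. Let $\Omega\subset X$ be a nonempty bounded open set with $\mathfrak m(X\setminus\Omega)>0$, and put
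$$D=\operatorname{diam}\Omega,\qquad \delta(x)=d(x,X\setminus\Omega),\qquad \ell(r)=\log(eD/r).$$
Let $Y$ be a complete CAT(0) space and let $u_0:\overline\Omega\to Y$ be $L$-Lipschitz. The harmonic map $u$ with data $u_0$ minimizes the Korevaar–Schoen energy subject to $d_Y(u,u_0)\in W^{1,2}_0(\Omega)$. We write $\operatorname{Lip}u(x)$ for its pointwise Lipschitz constant.

### Previous results

Interior Lipschitz regularity is due to Mondino–Semola [MS] and Gigli [G2]. At the boundary, Zhang and Zhu [ZZ] proved
$$\operatorname{Lip}u(x)\le C\,L\,\ell(\delta(x))\tag{1.1}$$
under two assumptions:

1. $\Omega$ satisfies a uniform exterior ball condition.
2. $\Omega$ has finite perimeter, and $\operatorname{Per}_\Omega(B_r(\xi))\le C_0\,\mathfrak m(B_r(\xi))/r$ for $\xi\in\partial\Omega$.

Their constant is not explicit. It depends on $C_0$, $\operatorname{Per}_\Omega(X)$ and $\mathfrak m(\Omega)$, among other data. The recent heat-flow version of Liu, Zhang and Zhu [LZZ] also uses both assumptions. With exterior balls alone, the results stated in [ZZ, LZZ] give $C^{1-\varepsilon}$ regularity.

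For Euclidean harmonic functions, (1.1) goes back to Hardy and Littlewood, and to Hile–Stanoyevitch [HS] for $C^2$ domains. Euclidean boundary growth estimates for $C^{1,\mathrm{Dini}}$ and $C^1$ domains are also known; see [TL] and its references.

### New results

For $\alpha\ge0$, we say that $\Omega$ satisfies $(H_\alpha)$ if there is $r_0\in(0,D]$ such that
$$P_{r^2}1_\Omega(\xi)\le\frac12\Big(1+\frac{\alpha}{\ell(r)}\Big)\qquad\text{for all }\xi\in\partial\Omega,\ 0<r\le r_0.\tag{$H_\alpha$}$$
Set
$$c_N=\frac{2\,\Gamma(N/2)}{\sqrt\pi\,\Gamma((N-1)/2)},\qquad\text{so that } c_2=\frac2\pi,\quad c_3=1.$$

**Theorem A.** *Suppose $(H_\alpha)$ holds with $0\le\alpha<1$. For every $\varepsilon>0$ there is $C_\varepsilon=C(N,K^-D^2,r_0/D,\alpha,\varepsilon)$ such that*
$$\operatorname{Lip}u(x)\le L\Big[\Big(\frac{c_N}{1-\alpha}+\varepsilon\Big)\ell(\delta(x))+C_\varepsilon\Big]\qquad\text{for all }x\in\Omega .$$
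*Moreover $d_Y(u(x),u(y))\le CL\,d(x,y)\,\ell(d(x,y))$ on $\overline\Omega$, with $C=C(N,K^-D^2,r_0/D,\alpha)$.*

**Corollary B.** *Suppose only that $\Omega$ satisfies a uniform exterior ball condition with radius $R$. Then for every $\varepsilon>0$ and $x\in\Omega$,*
$$\operatorname{Lip}u(x)\le L\big[(c_N+\varepsilon)\,\ell(\delta(x))+C(N,K^-D^2,R/D,\varepsilon)\big].$$

**Theorem C.** *Let $N\ge2$ be an integer and $0\le a\le1$. There is a bounded domain $\Omega_a\subset\mathbb R^N$, satisfying $(H_\alpha)$ for every $\alpha>a$, on which the harmonic function $u_a$ with data $|x|$ satisfies*
$$\limsup_{\delta(x)\to0}\frac{|\nabla u_a(x)|}{\ell(\delta(x))}\ge\frac{c_N}{1-a}.$$
*The right side is $+\infty$ when $a=1$. The domain $\Omega_0$ is a half-ball.*

Thus the coefficients in Theorem A and Corollary B are optimal in every integer dimension, and (1.1) fails in general under $(H_\alpha)$ for each $\alpha>1$. The hypothesis of Theorem A allows infinite perimeter and does not imply an exterior ball condition (Section 7).

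### Method

We prove a Faber–Krahn inequality for heat kernel measures, with a rigidity statement. It uses the semigroup argument of Bakry–Ledoux [BL], Ehrhard's rearrangement [E], and a splitting theorem of Ambrosio–Bruè–Semola [ABS]. It yields a boundary monotonicity formula in the spirit of Carleman's method and Caffarelli's parabolic formula [C].

A pigeonhole argument over scales, as in [CN], then reduces the sharp growth rate to a computation on a product $Z\times\mathbb R$. A second blow-up converts this growth rate into a gradient bound with no loss in the constant.

## 2. Tools

By scaling, assume $D=L=1$ and $K=-k\le0$. Constants $C,c>0$ depend only on $N,k,\alpha,r_0$. Write $d_\xi=d(\xi,\cdot)$ and
$$\mu_t=\mu_{\xi,t}=p_t(\xi,\cdot)\,\mathfrak m,\qquad \|f\|_{\xi,r}=\|f\|_{L^2(\mu_{\xi,r^2})},$$
where $p_t$ is the heat kernel. Laplacian inequalities are meant weakly. We use the following known facts.

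**(F1) Heat flow** [JLZ, AGS, S]. The heat kernel satisfies two-sided Gaussian bounds, and $\sqrt t\,|\nabla p_t|$ satisfies a Gaussian upper bound. The constants are uniform for $t\le1$, and for all $t$ if $k=0$. Also
$$\operatorname{Lip}P_tf\le e^{kt}P_t|\nabla f|,\qquad 2t|\nabla P_tf|^2\le e^{2kt}P_t(f^2),$$
for bounded Lipschitz $f$ and for bounded $f$, respectively.

**(F2) Elliptic theory** [G1, BB]. We have $\Delta d_\xi\le(N-1)/d_\xi+\sqrt{k(N-1)}$ away from $\xi$, and $\Delta d_\xi^2\le2N$ if $k=0$. The weak maximum principle holds. So does the weak Harnack inequality: if $v\ge0$ and $\Delta v\le\eta$ in $B_{4r}$, where $r\le1$ and $\eta\ge0$ is constant, then for some $p>0$ the $L^p$ mean of $v$ on $B_r$ is at most $C(\operatorname{ess\,inf}_{B_r}v+\eta r^2)$.

**(F3) Stability** [GMS, AH, AHT]. Normalized pointed RCD$(-k_i,N)$ spaces with $k_i\to0$ subconverge to an RCD$(0,N)$ space, and their heat kernel measures converge weakly. Suppose that equi-Lipschitz functions $v_i$ converge uniformly to $v$ on a ball, and that $\Delta v_i\ge q_i$, where the $q_i$ are uniformly bounded and converge in measure to a constant $q$. Then $\Delta v\ge q$.

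**(F4) Splitting** [ABS, Theorem 2.1]. Suppose $X$ is RCD$(0,N)$ and $|\nabla P_sf|=P_s|\nabla f|$ a.e., for some $s>0$ and some nonconstant bounded Lipschitz $f$. Then $X=Z\times\mathbb R$ as a metric measure space, $Z$ is RCD$(0,N-1)$, and $f$ is a monotone function of the real coordinate.

**(F5) Interior regularity** [G2, Theorem 1.1; MS, Theorem 1.2]. A harmonic map $v:\Omega\to Y$ is locally Lipschitz. For $B_r(x)\subset\Omega$, $r\le1$ and $Q\in Y$,
$$\operatorname{Lip}(v|_{B_{r/2}(x)})\le\frac Cr\Big(\frac1{\mathfrak m(B_r(x))}\int_{B_r(x)}d_Y(v,Q)^2\,d\mathfrak m\Big)^{1/2}.$$
Its minimal weak upper gradient $|dv|$ equals $\operatorname{Lip}v$ a.e. Moreover $|dv|^2\in W^{1,2}_{\rm loc}$ and $\Delta|dv|^2\ge-2k|dv|^2$. By the local Sobolev-to-Lipschitz property, $\operatorname{Lip}v(x)\le\operatorname{ess\,sup}_B|dv|$ for every ball $B\subset\Omega$ containing $x$.

The next lemma is standard (cf. [GN]). We include the proof because the constant 2 matters.

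**Lemma 2.1.** *For $Q\in Y$, the function $f=d_Y(u,Q)$ satisfies $\Delta f^2\ge2|du|^2$ and $\Delta f\ge0$ in $\Omega$.*

*Proof.* Normalize the Korevaar–Schoen energy density [GT] so that $e(g)=|\nabla g|^2$ for real-valued $g$. Composing $u$ with 1-Lipschitz functions shows that $e(u)\ge|du|^2$.

Let $0\le\eta\in\operatorname{Lip}_c(\Omega)$ and $a=1-t\eta$, with $t>0$ small. Let $u_t(x)$ be the point of the geodesic $[Q,u(x)]$ at distance $a(x)f(x)$ from $Q$. Triangle comparison gives
$$d_Y^2(u_t(x),u_t(y))\le a(x)a(y)\,d_Y^2(u(x),u(y))+(a(x)-a(y))\big((af^2)(x)-(af^2)(y)\big).$$
Hence $e(u_t)\le a^2e(u)+\langle\nabla a,\nabla(af^2)\rangle$. Minimality of $u$, to first order in $t$, gives $\Delta f^2\ge2e(u)$.

Since $|du|\ge|\nabla f|$, the chain rule gives $\Delta\sqrt{f^2+\varepsilon}\ge0$. Let $\varepsilon\to0$. ∎

## 3. A Faber–Krahn inequality for heat kernel measures

Let $\gamma$ be the standard Gaussian measure on $\mathbb R$, with density $\varphi$ and distribution function $\Phi$. The function $I=\varphi\circ\Phi^{-1}$ satisfies $II''=-1$. In this section $\xi\in X$ and $t>0$ are fixed.

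**Lemma 3.1.** *For a Borel set $E$ and $0<s<t$, let $J_E(s)=P_{t-s}|\nabla P_s1_E|(\xi)$. Then*
$$I(\mu_t(E))\le e^{kt}\int_0^t\frac{J_E(s)}{\sqrt{2s}}\,ds .$$

*Proof.* Let $f$ be Lipschitz and constant outside a compact set, with values in a compact subset of $(0,1)$. For $x\in X$ put $B(s)=P_{t-s}(I(P_sf))(x)$. Then
$$B'(s)=P_{t-s}\Big(\frac{|\nabla P_sf|^2}{I(P_sf)}\Big)(x).$$
By Cauchy–Schwarz and (F1),
$$BB'\ge\big(P_{t-s}|\nabla P_sf|(x)\big)^2\ge e^{-2kt}\big(\operatorname{Lip}P_tf(x)\big)^2.$$
Integrating in $s$ gives $\operatorname{Lip}P_tf\le e^{kt}I(P_tf)/\sqrt{2t}$.

Use this bound, at time $s$, in the formula for $B'$. For $0<s_0<t$ we get
$$I(P_tf(\xi))\le P_{t-s_0}(I(P_{s_0}f))(\xi)+e^{kt}\int_{s_0}^t\frac{P_{t-s}|\nabla P_sf|(\xi)}{\sqrt{2s}}\,ds .$$
By the second inequality in (F1), this passes to bounded a.e. limits, so it holds for $f=1_E$. As $s_0\to0$, the first term on the right tends to $P_t(I(1_E))(\xi)=0$. ∎

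For $0<a\le1$, let $\lambda(a)$ be the infimum of $\int v'^2d\gamma/\int v^2d\gamma$ over functions $v$ vanishing on $(-\infty,w]$, where $\gamma((w,\infty))=a$. The function $\lambda$ is nonnegative and nonincreasing. We claim that
$$\lambda(\tfrac12+\eta)=1-2\eta+O(\eta^2).\tag{3.1}$$

Indeed, after conjugation by $\sqrt\varphi$ and a translation, $\lambda(a)$ is the first Dirichlet eigenvalue of $-\partial_y^2+(y+w)^2/4-1/2$ on $(0,\infty)$. At $w=0$ this eigenvalue is simple and equals 1, with eigenfunction $ye^{-y^2/4}$. The perturbation is form-bounded, so the eigenvalue is analytic in $w$ near 0. Its derivative there is
$$\frac{\int_0^\infty y^3\varphi\,dy}{2\int_0^\infty y^2\varphi\,dy}=2\varphi(0).$$
Since $da/dw=-\varphi(0)$ at $w=0$, (3.1) follows. By monotonicity we also get
$$\lambda(a)\ge1+c(\tfrac12-a)\qquad(0<a\le\tfrac12).\tag{3.2}$$

**Proposition 3.2.** *Let $g\ge0$ be Lipschitz on $X$, with $g\not\equiv0$ and $\mu_t(\{g>0\})\le a$. Then*
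$$2te^{4kt}\int|\nabla g|^2d\mu_t\ge\lambda(a)\int g^2d\mu_t.\tag{3.3}$$
*If $k=0$, $a=\frac12$ and equality holds, then $X=Z\times\mathbb R$ with $Z$ an RCD$(0,N-1)$ space, $\xi=(z_0,0)$, and $g(z,b)=Ab_+$ for a constant $A>0$.*

*Proof.* Put $\sigma=e^{2kt}\sqrt{2t}$, $E_\tau=\{g>\tau\}$, and
$$q(\tau)=\liminf_{\varepsilon\downarrow0}\frac1\varepsilon\int_{\{\tau<g<\tau+\varepsilon\}}|\nabla g|\,d\mu_t .$$
Approximate $1_{E_\tau}$ by $\min\{1,(g-\tau)_+/\varepsilon\}$. Then (F1) and Lemma 3.1 give
$$J_{E_\tau}(s)\le e^{kt}q(\tau),\qquad I(\mu_t(E_\tau))\le\sigma q(\tau).\tag{3.4}$$

Let $v$ be a nondecreasing function on $\mathbb R$ whose law under $\gamma$ is the law of $g$ under $\mu_t$. For $y_1<y_2$, the set $G=\{v(y_1)<g<v(y_2)\}$ has $\mu_t(G)\le\gamma([y_1,y_2])$. If $v(y_1)<\tau<v(y_2)$, then $I(\mu_t(E_\tau))=\varphi(y)$ for some $y\in[y_1,y_2]$. Hence
$$\frac{v(y_2)-v(y_1)}{\sigma}\min_{[y_1,y_2]}\varphi\le\int_{v(y_1)}^{v(y_2)}q\le\int_G|\nabla g|\,d\mu_t\le\Big(\gamma([y_1,y_2])\int_G|\nabla g|^2d\mu_t\Big)^{1/2}.$$
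As $|\nabla g|$ is bounded, $v$ is locally Lipschitz. Differentiating these inequalities and integrating in $y$ yields
$$\int|\nabla g|^2d\mu_t\ge\int\frac{(q(v)v')^2}{\varphi}\,dy\ge\sigma^{-2}\int v'^2d\gamma\ge\sigma^{-2}\lambda(a)\int g^2d\mu_t .$$
This is (3.3).

Now suppose that $k=0$, $a=\frac12$ and equality holds. Then $v$ is a positive multiple of $y_+$, the set $E=E_0$ has $\mu_t(E)=\frac12$, and $\sigma q(\tau)=I(\mu_t(E_\tau))$ for a.e. $\tau>0$. Letting $\tau\downarrow0$ along such values in (3.4) gives
$$J_E(s)\le I(\tfrac12)/\sqrt{2t}\qquad(0<s<t).$$
By Lemma 3.1, equality holds for a.e. $s$. By (F1), $J_E$ is nonincreasing, so it is a positive constant. Since the heat kernel is positive,
$$|\nabla P_{s'}(P_s1_E)|=P_{s'}|\nabla P_s1_E|\quad\text{a.e., whenever }s+s'<t.$$

By (F4), each $P_s1_E$ is a nonconstant nondecreasing function of the real coordinate $b_s$ of some splitting. Normalize by $b_s(\xi)=0$. Then $P_t1_E$ is a strictly increasing function of $b_s$. So $b_s$ is the signed distance to $\{P_t1_E=\frac12\}$, and $b=b_s$ does not depend on $s$. Letting $s\to0$ and using $\mu_t(E)=\frac12$, we find that $E=\{b>0\}$ up to a null set.

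Finally, $\mu_t$ is a product measure, and the one-dimensional case of (3.3) holds on each line $\{z\}\times\mathbb R$. Equality forces $g(z,b)=A(z)b_+$. Since $g$ is globally Lipschitz, $A$ is constant. ∎

## 4. A boundary monotonicity formula

In Sections 4–6 we assume $(H_\alpha)$ with $\alpha<1$. Let $\theta(s)=\min\{(s-1)_+,1\}$. For $\xi\in\partial\Omega$ and $0<\rho\le1$, put
$$\theta_{\xi,\rho}=\theta(d_\xi/\rho),\qquad\chi_{\xi,\rho}=1-\theta(2d_\xi/\rho).$$
Let $h_{\xi,\rho}$ be the harmonic function on $\Omega$ with data $\theta_{\xi,\rho}$, extended by $\theta_{\xi,\rho}$ outside $\Omega$. We omit $\xi$ when it is fixed.

We have $0\le h_\rho\le1$. Since $\chi_\rho\theta_\rho=0$, we also have $\chi_\rho h_\rho\in W^{1,2}_0(\Omega)$. For $0<r\le\rho$ define
$$A_\rho(r)=\frac\rho r\Big(\frac{\ell(\rho)}{\ell(r)}\Big)^\alpha\|\chi_\rho h_\rho\|_{\xi,r}.$$

**Lemma 4.1.** *There are constants $C_1,C_2>0$ such that*
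$$M_\rho(r)=e^{C_1/\ell(r)}A_\rho(r)^2+C_2r^2/\rho^2$$
*is nondecreasing on $(0,\rho]$. In particular $A_\rho^2\le M_\rho\le C$.*

*Proof.* Write $g=\chi h$, $p=p_t(\xi,\cdot)$ and $H(t)=\int g^2d\mu_t$, so that $H'=-\int\langle\nabla g^2,\nabla p\rangle\,d\mathfrak m$. Testing the equation for $h$ with $h\chi^2p\in W^{1,2}_0(\Omega)$ gives
$$H'=2\int|\nabla g|^2d\mu_t-2\int h^2\big(|\nabla\chi|^2p+\chi\langle\nabla\chi,\nabla p\rangle\big)\,d\mathfrak m .$$
The last integrand is supported in $\{\rho/2\le d_\xi\le\rho\}$. By the Gaussian bounds, its integral is at most $Ct/\rho^4$ for $t\le\rho^2$.

By approximation, (3.3) applies to $g$ with $a=\mu_t(\Omega)$. Put $t=r^2$ and $\ell=\ell(r)$. Then $(H_\alpha)$ and (3.1) give
$$2t\int|\nabla g|^2d\mu_t\ge\Big(1-\frac\alpha\ell-\frac C{\ell^2}\Big)H(t).$$
For $r>r_0$ this is trivial once $C$ is large.

Since $r\ell'(r)=-1$, the terms containing $\alpha/\ell$ cancel when we differentiate $A_\rho^2$. We obtain
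$$r\,(A_\rho^2)'\ge-C_1\ell^{-2}A_\rho^2-Cr^2/\rho^2 .$$
Multiplying by $e^{C_1/\ell}\le e^{C_1}$ proves the monotonicity. The upper bound follows from $A_\rho(\rho)\le1$. ∎

Adding the Gaussian tail outside $B_{\rho/2}(\xi)$, we get for $r\le\rho$
$$\|h_\rho\|_{\xi,r}\le\frac r\rho\Big(\frac{\ell(r)}{\ell(\rho)}\Big)^\alpha A_\rho(r)+C\frac{r^2}{\rho^2}\le C\frac r\rho\Big(\frac{\ell(r)}{\ell(\rho)}\Big)^\alpha.\tag{4.1}$$

Let $f_\xi=1_\Omega\,d_Y(u,u_0(\xi))$ and $\rho_j=2^{-j}$. On $\overline\Omega$ we have $d_\xi\le\rho_n+\sum_{j=1}^n\rho_j\theta_{\rho_j}$. Also $f_\xi\le d_Y(u,u_0)+d_\xi$. So Lemma 2.1 and the weak maximum principle give
$$f_\xi\le\rho_n+\sum_{j=1}^n\rho_jh_{\rho_j}.$$
Given $0<r\le1$, choose $n$ with $\rho_{n+1}<r\le\rho_n$. Then (4.1) yields
$$\|f_\xi\|_{\xi,r}\le Cr+r\sum_{j=1}^n\Big(\frac{\ell(r)}{\ell(\rho_j)}\Big)^\alpha A_{\rho_j}(r).\tag{4.2}$$
Since $\ell(\rho_j)=1+j\log2$, comparison with an integral gives
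$$\sum_{j=1}^n\Big(\frac{\ell(r)}{\ell(\rho_j)}\Big)^\alpha\le\frac{\ell(r)}{(1-\alpha)\log2}.\tag{4.3}$$

**Lemma 4.2.** *Extend $u$ by $u_0$ on $\partial\Omega$, and write $d=d(x,y)$.*

*(a) $\operatorname{Lip}u\le C\ell(\delta)$ in $\Omega$, and $d_Y(u(x),u(y))\le Cd\,\ell(d)$ for $x,y\in\overline\Omega$.*

*(b) $|h_{\xi,\rho}(x)-h_{\xi,\rho}(y)|\le C(d/\rho)^{1/3}$ for $x,y\in X$.*

*(c) $|h_{\xi,\rho}(x)-h_{\xi,\rho}(y)|\le C(d/\rho)\,(\ell(d)/\ell(\rho))^\alpha$ for $x,y\in B_{\rho/4}(\xi)$.*

*Proof.* Let $x\in\Omega$ and $r=\delta(x)$, and let $\zeta\in\partial\Omega$ be a point nearest to $x$. For any harmonic map or function $v$ and any point $Q$ of its target, (F5) and the heat kernel lower bound give
$$d_Y(v(x),Q)+r\operatorname{Lip}(v|_{B_{r/2}(x)})\le C\|1_\Omega\,d_Y(v,Q)\|_{\zeta,r}.\tag{4.4}$$
Take $Q$ to be the value of the data at $\zeta$. In each case we bound the right side by $Cr\psi(r)$ for a suitable $\psi$.

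For (a), inequalities (4.2) and (4.3) give $\psi(r)=\ell(r)$.

For (b), we claim that $\psi(r)=r^{-2/3}\rho^{-1/3}$ works. This is trivial if $r>\rho$. Otherwise let $\rho'=\sqrt{r\rho}$. The maximum principle gives
$$|h_{\xi,\rho}-\theta_{\xi,\rho}(\zeta)|\le2\rho'/\rho+h_{\zeta,\rho'}.$$
Now use (4.1) and $\ell(r)/\ell(\rho')\le\log(e\rho'/r)$.

For (c), we have $r<\rho/4$ and $d(\xi,\zeta)<\rho/2$. Hence $\theta_{\xi,\rho}\le\theta_{\zeta,\rho/4}$, and so $h_{\xi,\rho}\le h_{\zeta,\rho/4}$. Then (4.1) gives $\psi(r)=\rho^{-1}(\ell(r)/\ell(\rho))^\alpha$.

In all three cases $\psi$ is nonincreasing and $r\psi(r)$ is nondecreasing on $(0,1]$. If $d<\frac12\max\{\delta(x),\delta(y)\}$, use the Lipschitz bound in (4.4). Otherwise $\delta(x),\delta(y)\le2d$, and we use (4.4) to compare the values at $x$ and $y$ with the data. ∎

Part (a) already proves (1.1) and the last assertion of Theorem A. It remains to identify the constant.

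## 5. The sharp growth rate at the boundary

### Blow-ups

Consider a sequence of spaces and domains with the same $N,k,\alpha,r_0$, together with points $\xi_i\in\partial\Omega_i$ and scales $s_i\to0$. Divide the metrics by $s_i$ and normalize the measures.

Along a subsequence, the spaces converge to a pointed RCD$(0,N)$ space $(X_\infty,\xi)$. The rescaled distances to the complements converge locally uniformly to a function $\delta_\infty$. Put $\Omega_\infty=\{\delta_\infty>0\}$. Every point outside $\Omega_\infty$ is a limit of points outside $\Omega_i$. By $(H_\alpha)$ and (F3),
$$\mu_t(\Omega_\infty)\le\tfrac12\qquad\text{for all }t>0.\tag{5.1}$$

**Lemma 5.1.** *Let $g\ge0$ be Lipschitz on an RCD$(0,N)$ space, subharmonic in an open set $U$, and zero outside $U$. Then $\Delta g^2$ is a nonnegative measure on the whole space. The function $H(t)=\int g^2d\mu_t$ is locally Lipschitz on $(0,\infty)$, and for a.e. $t$,*
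$$H'(t)=\int p_t(\xi,\cdot)\,d(\Delta g^2)\ge2\int|\nabla g|^2d\mu_t .$$

*Proof.* The function $(g-\varepsilon)_+$ is subharmonic in $U$ and vanishes near the complement of $U$. So it is subharmonic everywhere, and hence so is $g$. Thus $\Delta g^2\ge2|\nabla g|^2$. The formula for $H'$ follows by integrating by parts with cutoffs. The cutoff errors vanish by (F1), since $g$ has linear growth. ∎

### The model problem

Put $\beta=c_N\log2$.

**Lemma 5.2.** *Let $Z$ be RCD$(0,N-1)$ and $\xi=(z_0,0)\in Z\times\mathbb R$. Let $h$ be bounded and continuous on $Z\times\mathbb R$, harmonic in $\{b>0\}$, and equal to $\theta(d_\xi)$ on $\{b\le0\}$. Then, with $\chi=1-\theta(2d_\xi)$,*
$$\limsup_{r\to0}r^{-1}\|\chi h\|_{\xi,r}\le\beta .$$

*Proof.* Let $\vartheta=\theta(d_{z_0})$ on $Z$. For $b>0$ we claim that
$$h(z,b)=\int_0^\infty\frac{b\,e^{-b^2/4t}}{2\sqrt\pi\,t^{3/2}}\,P^Z_t\vartheta(z)\,dt .$$
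Both sides are bounded, harmonic, and have the same continuous boundary values. On $B_R(\xi)\cap\{b>0\}$, the absolute value of their difference is therefore at most a fixed multiple of the superharmonic function $R^{-2}(d_\xi^2+Nb(2R-b))$. Letting $R\to\infty$ proves the claim.

Consequently $0\le\chi h\le b_+T(z)$ near $\xi$, where
$$T(z)=\int_0^\infty\frac{P_t^Z\vartheta(z)}{2\sqrt\pi\,t^{3/2}}\,dt .$$
By the Gaussian bounds, $T$ is finite and continuous near $z_0$. Since $\|b_+\|_{\xi,r}=r$, and the mass of $\mu_{r^2}$ outside any neighbourhood of $\xi$ is $o(r^2)$, the limit superior is at most $T(z_0)$.

We bound $T(z_0)$ by the comparison argument of Cheeger–Yau [CY]. Let $G_j$ be a Gamma random variable of shape $j+(N-1)/2$ and scale 1, and put
$$v(y,s)=\sum_{j\ge0}e^{-y/4s}\frac{(y/4s)^j}{j!}\,\mathbb E\,\theta\big(2\sqrt{sG_j}\big).$$
This is the squared Bessel semigroup: it solves $v_s=4yv_{yy}+2(N-1)v_y$ with $v(y,0)=\theta(\sqrt y)$. It is nondecreasing in $y$, because the expectations are nondecreasing in $j$.

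Since $\Delta_Zd_{z_0}^2\le2(N-1)$, the function $v(d_{z_0}^2,s)$ is a supersolution of the heat equation on $Z$. Hence $P_t^Z\vartheta(z_0)\le v(0,t)=\mathbb E\,\theta(2\sqrt{tG_0})$. Substituting $y=2\sqrt{tG_0}$ gives
$$T(z_0)\le\frac{2\,\mathbb E\sqrt{G_0}}{\sqrt\pi}\int_0^\infty\frac{\theta(y)}{y^2}\,dy=c_N\log2 .\qquad∎$$

### Exceptional scales

**Proposition 5.3.** *For each $\varepsilon>0$ there is $J=J(N,k,\alpha,r_0,\varepsilon)$ with the following property. For all $\xi\in\partial\Omega$ and $0<r\le1$, at most $J$ dyadic radii $\rho\in[r,1]$ satisfy $M_\rho(r)>(\beta+\varepsilon)^2$.*

*Proof.* Call such radii exceptional. If the assertion fails, there are spaces, domains, points $\xi_i$ and radii $r_i$ with $J_i\to\infty$ exceptional radii. Let $R_i$ be the largest one.

*Step 1: choosing a scale.* On $[r_i,R_i]$ the function $M_{R_i}$ is nondecreasing, with values in $[\beta^2,C]$. Let $n_i=\lfloor\sqrt{J_i}\rfloor$. To each exceptional $\rho$ attach the window $[2^{-n_i}\rho,2^{n_i}\rho]$.

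All but at most $2n_i$ of these windows lie in $[r_i,R_i]$, and each point lies in at most $2n_i+1$ of them. So there is an exceptional radius $s_i$ whose window lies in $[r_i,R_i]$, and on whose window $M_{R_i}$ oscillates by at most
$$\frac{C(2n_i+1)}{J_i-2n_i}\longrightarrow0 .$$
In particular $s_i/R_i\to0$ and $r_i/s_i\to0$. Along a subsequence, $M_{R_i}(s_i)\to A^2$ with $A\ge\beta$. It follows that
$$A_{R_i}(\tau s_i)\to A\qquad\text{for every fixed }\tau>0.\tag{5.2}$$

*Step 2: the blow-up splits.* Blow up at $\xi_i$ at scale $s_i$, and set
$$g_i=\frac{R_i}{s_i}\Big(\frac{\ell(R_i)}{\ell(s_i)}\Big)^\alpha\chi_{R_i}h_{R_i}.$$
Note that $\ell(\tau s_i)/\ell(s_i)\to1$ for each fixed $\tau$. By Lemma 4.2(c), a subsequence of $g_i$ therefore converges locally uniformly to a globally Lipschitz function $g\ge0$. The limit is harmonic in $\Omega_\infty$ and zero outside it.

Lemma 4.2(c) and $h_{R_i}\le1$ also give $g_i\le C(1+d_{\xi_i})$ everywhere, in the rescaled metric. So the Gaussian integrals converge, and (5.2) becomes
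$$\int g^2d\mu_t=A^2t\qquad(t>0).$$
By Lemma 5.1, $2t\int|\nabla g|^2d\mu_t\le\int g^2d\mu_t$ for a.e. $t$. In view of (5.1), this is the equality case of Proposition 3.2. Thus $X_\infty=Z\times\mathbb R$ and $g=Ab_+$.

The open set $\Omega_\infty$ contains $\{b>0\}$ and satisfies (5.1). Hence $\Omega_\infty=\{b>0\}$.

*Step 3: the contradiction.* By Lemma 4.2(b), a subsequence of $h_{s_i}$ converges locally uniformly to a function $h$ as in Lemma 5.2. Fix $\tau\in(0,1)$. Since $s_i$ is exceptional, for large $i$ we have
$$(\beta+\varepsilon)^2<M_{s_i}(r_i)\le M_{s_i}(\tau s_i)\longrightarrow\tau^{-2}\|\chi h\|_{\xi,\tau}^2+C_2\tau^2 .$$
Letting $\tau\to0$ contradicts Lemma 5.2. ∎

Put $\Lambda=c_N/(1-\alpha)$. In (4.2), the exceptional radii contribute at most $CJr\,\ell(r)^\alpha$. For the other radii $A_{\rho_j}(r)\le\beta+\varepsilon$. Since $\alpha<1$ and $\varepsilon$ is arbitrary, (4.3) gives
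$$\|f_\xi\|_{\xi,r}\le(\Lambda+o(1))\,r\,\ell(r)\qquad(r\to0).\tag{5.3}$$
Here $o(1)$ depends only on $r,N,k,\alpha,r_0$.

## 6. Proof of Theorem A

Define
$$S=\lim_{r\to0}\ \sup\Big\{\frac{\operatorname{Lip}u(x)}{\ell(\delta(x))}:\ 0<\delta(x)\le r\Big\}.$$
The supremum runs over all spaces, domains, targets and 1-Lipschitz data with the given $N,k,\alpha,r_0$. By Lemma 4.2(a), $S<\infty$. It suffices to prove $S\le\Lambda$, because Lemma 4.2(a) handles points with $\delta(x)$ bounded below. We may assume $S>0$.

Choose maps $u_i$ and points $x_i$ with $s_i=\delta(x_i)\to0$ and $\operatorname{Lip}u_i(x_i)/\ell(s_i)\to S$. Let $\xi_i$ be a boundary point nearest to $x_i$. Blow up at $\xi_i$ at scale $s_i$, and divide the target metrics by $s_i\ell(s_i)$. From now on all quantities are rescaled. Along a subsequence, $x_i\to x\in\Omega_\infty$. Let $U$ be the component of $\Omega_\infty$ containing $x$.

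*Step 1: $|du_i|^2\to S^2$ locally in measure on $U$.* By the definition of $S$, on each compact subset of $\Omega_\infty$ we have $|du_i|^2\le S^2+\varepsilon_i$ with $\varepsilon_i\to0$. By (F5), the nonnegative functions
$$v_i=S^2+\varepsilon_i-|du_i|^2$$
satisfy $\Delta v_i\le2ks_i^2|du_i|^2=o(1)$ there.

Since $\operatorname{Lip}u_i(x_i)\to S$, the essential infimum of $v_i$ on a small ball about $x_i$ tends to zero. The weak Harnack inequality gives $v_i\to0$ in measure on that ball. Repeating this along finite chains of overlapping small balls in $U$ proves the claim.

*Step 2: a limit function.* Let $f_i$ be the distance from $u_i$ to $u_i(\xi_i)$ in the target. On $\partial\Omega_i$ we have $f_i\le d_{\xi_i}/\ell(s_i)$, which tends to zero on bounded sets. By Lemma 4.2(a), a subsequence of $f_i$ converges locally uniformly in $\Omega_\infty$ to a $C$-Lipschitz function $f$ with $0\le f\le C\delta_\infty$. Hence $g=f1_U$ is Lipschitz on $X_\infty$.

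By Lemma 2.1, Step 1 and (F3),
$$\Delta g\ge0,\qquad\Delta g^2\ge2S^2\qquad\text{in }U.$$

*Step 3: comparison of growth rates.* Put $H(t)=\int g^2d\mu_t$ and $a(t)=\mu_t(U)\in(0,\frac12]$. Passing to the limit in (5.3) gives
$$H(t)\le\Lambda^2t .\tag{6.1}$$
Lemma 5.1 gives, for a.e. $t$,
$$H'(t)\ge2S^2a(t).\tag{6.2}$$
In particular $H>0$. Lemma 5.1, Proposition 3.2 and (3.2) also give
$$\frac d{dt}\log\frac{H(t)}t\ge\frac{c\,(\frac12-a(t))}t .$$
By (6.1), it follows that $\int_1^\infty(\frac12-a(t))\,dt/t<\infty$. The integrand is nonnegative, so $T^{-1}\int_1^Ta(t)\,dt\to\frac12$ as $T\to\infty$. Integrating (6.2) now yields
$$S^2\le\liminf_{T\to\infty}\frac{H(T)}T\le\Lambda^2 .$$
This proves Theorem A. ∎

## 7. Exterior balls and other examples

**Lemma 7.1.** *Suppose $B_R(y)\cap\Omega=\emptyset$ and $0<r\le R\le1$. Then for $\xi\in\partial\Omega$,*
$$P_{r^2}1_\Omega(\xi)\le\frac12+C(N,k)\Big(\frac{d(\xi,y)-R}r+\frac rR\Big).$$

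*Proof.* Choose a smooth function $\eta$ with $\eta(s)=s$ for $s\ge-R/4$, constant for $s\le-R/2$, and with $0\le\eta'\le1$ and $|\eta''|\le C/R$. Put $b=\eta(d_y-R)$. By (F2), $\Delta b\le\kappa:=C/R$ on $X$. We may assume $\kappa r^2\le R/4$, since otherwise the assertion is trivial.

The function $v(b,s)=\Phi((b+\kappa s)/\sqrt{2s})$ satisfies $v_s=v_{bb}+\kappa v_b$ and $v_b\ge0$. Where $b>-R/4$, we have $|\nabla b|=1$ a.e. Where $b\le-R/4$, we have $|\nabla b|\le1$, and $v_{bb}\ge0$ for $s\le r^2$. So $v(b(\cdot),s)$ is a bounded supersolution of the heat equation for $0<s\le r^2$.

As $s\to0$ it tends to 1 on $\{b>0\}$, which contains the open set $\Omega$. Therefore
$$P_{r^2}1_\Omega(\xi)\le\Phi\Big(\frac{d(\xi,y)-R+\kappa r^2}{\sqrt2\,r}\Big),$$
and the lemma follows. ∎

*Proof of Corollary B.* Shrinking the exterior balls along geodesics, we may assume $R\le1$. Lemma 7.1 gives $P_{r^2}1_\Omega\le\frac12+Cr/R$ on $\partial\Omega$. Since $r\ell(r)\to0$, condition $(H_\alpha)$ holds for every $\alpha>0$, with $r_0=r_0(N,k,R,\alpha)$. Apply Theorem A with $\alpha$ small. ∎

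**Examples.** In $\mathbb R^N$ the heat kernel is an average of normalized indicator functions of balls. So $(H_\alpha)$ holds for all $\alpha>a$ whenever
$$|\Omega\cap B_r(\xi)|\le\tfrac12\big(1+a/\ell(r)\big)|B_r|$$
for all boundary points $\xi$ and all small $r$. In particular, Theorem A gives the coefficient $c_N+\varepsilon$ for the following sets.

- $C^1$ domains whose normal has modulus of continuity $o(1/\log(1/r))$. These include all $C^{1,\mathrm{Dini}}$ domains.
- The domain $B_1\cap\{|x|<|y|\}\subset\mathbb R^2\times\mathbb R^2$, which has no exterior ball at the origin. It satisfies $(H_0)$, because each point of the cone $\{|x|=|y|\}$ is fixed by an isometry exchanging its two sides.
- The open set $E\times(0,1)$ with $E=\bigcup_{j\ge0}(4^{-j},\frac54 4^{-j})$, which has infinite perimeter. It satisfies $(H_0)$, because $|E\cap(\xi-r,\xi+r)|\le r$ for all $\xi\in\partial E$ and $r>0$.

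## 8. Proof of Theorem C

Write $x=(x',x_N)\in\mathbb R^N$, and define
$$F(x')=\frac a{c_N}\,\frac{|x'|}{\log(e/|x'|)}\quad(|x'|\le1),\qquad\Omega_a=\{x\in B_1:\ x_N>-F(x')\}.$$
Extend $F$ to a compactly supported function that is $C^2$ away from 0. Then $|D^2F(x')|\le C/|x'|$. The domain satisfies an exterior cone condition, so harmonic functions with Lipschitz data are continuous on its closure.

*Step 1: the density condition.* At boundary points on the unit sphere, $P_t1_{\Omega_a}\le\frac12$. Let $\xi=(\xi',-F(\xi'))$ be any other boundary point, and let $W$ be a standard Gaussian vector in $\mathbb R^{N-1}$. Then
$$P_{r^2}1_{\Omega_a}(\xi)\le\mathbb E\,\Phi\Big(\frac{F(\xi'+\sqrt2\,rW)-F(\xi')}{\sqrt2\,r}\Big).$$
Write $\ell=\ell(r)$. The event $|W|>\ell$ has probability $o(1/\ell)$ and can be ignored.

Suppose $|\xi'|\le r\ell^2$. Then $|\nabla F|\le(a+o(1))/(c_N\ell)$ on the relevant segment. Since $\Phi(s)\le\frac12+|s|/\sqrt{2\pi}$ and $\mathbb E|W|=c_N\sqrt{\pi/2}$, the expectation is at most $\frac12+(a+o(1))/(2\ell)$.

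Suppose $|\xi'|>r\ell^2$. Then the argument of $\Phi$ is $\nabla F(\xi')\cdot W+O(|W|^2/\ell^2)$. By the symmetry $W\mapsto-W$, the expectation is $\frac12+o(1/\ell)$.

Hence $(H_\alpha)$ holds for every $\alpha>a$.

*Step 2: an explicit harmonic function.* Let $\nu(q)=\int_1^qy^{1-N}dy$ and
$$\Psi(x)=\int_0^1\nu\big(|x+\tau e_N|/\tau\big)\,d\tau .$$
This function is harmonic off the segment $[-e_N,0]$, hence in $\Omega_a$.

Substitute $\tau=|x|y$, and put $\omega=x/|x|$. As $y\to\infty$ we have $\nu(|\omega+ye_N|/y)=\omega_N/y+O(y^{-2})$. So, as $x\to0$ in the cone $\{x_N\ge-|x'|/c_N\}\supset\overline{\Omega_a}$,
$$\Psi(x)=x_N\log(1/|x|)+|x|\,\Theta(\omega)+O(|x|^2),$$
where $\Theta$ is continuous. If $\omega_N=0$, integration by parts gives
$$\Theta(\omega)=\int_0^\infty\nu\big(\sqrt{1+y^{-2}}\big)\,dy=\int_0^\infty\frac{y^{N-2}}{(1+y^2)^{N/2}}\,dy=\frac1{c_N}.$$
It follows that $\Psi(se_N)=s\log(1/s)+O(s)$, and that
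$$\Psi(x)=\Big(\frac{1-a}{c_N}+o(1)\Big)|x|\qquad\text{as }x\to0\text{ in }\partial\Omega_a .$$

*Step 3: comparison.* First let $a<1$, and fix $\varepsilon>0$. For $\rho$ small and $C'$ large, Step 2 and the maximum principle give
$$\Psi\le\frac{1-a+\varepsilon}{c_N}\,u_a+C'h_{0,\rho}\qquad\text{in }\Omega_a .$$
Lemma 4.2(c), with any $\alpha\in(a,1)$, shows that $h_{0,\rho}(se_N)=o(s\log(1/s))$. Letting $\varepsilon\to0$, we obtain
$$\liminf_{s\downarrow0}\frac{u_a(se_N)}{s\log(1/s)}\ge\frac{c_N}{1-a}.\tag{8.1}$$

Now consider $u_1$. Since $|x|$ is subharmonic, $u_1\ge|x|$ in $\Omega_1$. So $u_1\ge u_a$ on $\Omega_a\subset\Omega_1$ for every $a<1$. Thus (8.1) also holds for $a=1$, with right side $+\infty$.

Finally, $u_a(0)=0$ and $\delta(se_N)=s$ for $s\le\frac12$. The mean value theorem along the $x_N$-axis turns (8.1) into the asserted gradient bound. ∎
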